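\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Sunflower-Free Codes and the Erd\H os--Rado Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A collection of $k$ words is a \emph{sunflower} if in each position their letters are all equal or all different. The vector sunflower problem of Alon, Shpilka, and Umans asks for the largest sunflower-free set of words of length $n$ over $D$ letters. We prove that, as $D\to\infty$, its exponential growth rate converges to the growth rate in the Erd\H os--Rado sunflower problem. The two were known to agree only up to a factor of $e$. For $k=3$ and large $D$, this gives sunflower-free sets of $3.162^n$ words, where cap sets give about $2.22^n$. We also show that no finite alphabet attains the limit, and that permutations do attain it.
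\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $k\ge 3$. We say that $k$ distinct sets form a \emph{sunflower} if every element that belongs to two of them belongs to all of them. A family is \emph{sunflower-free} if no $k$ of its members form a sunflower. Erd\H os and Rado~\cite{ER} proved that the maximum size $f_k(w)$ of a sunflower-free family of $w$-element sets is finite. This function is supermultiplicative~\cite{Ab}, so we can define the \emph{Erd\H os--Rado constant}
$$B_k=\lim_{w\to\infty} f_k(w)^{1/w}=\sup_{w\ge1} f_k(w)^{1/w}.$$
The sunflower conjecture states that $B_k<\infty$. Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ} came close to it, and a proof has recently appeared in a preprint by OpenAI, as reported in~\cite{CDF}. We will not rely on either result. The best known lower bound for $k=3$ is $B_3\ge\sqrt{10}$, due to Abbott, Hanson, and Sauer~\cite{AHS}. For general $k$, Axante \emph{et al.}~\cite{Ax} showed that $B_k\ge (k+\sqrt{k^2-2k})/2$.
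\smallskip

In connection with fast matrix multiplication, Alon, Shpilka, and Umans~\cite{ASU} studied the same question for words. Write $[D]=\{1,\dots,D\}$, and call a subset of $[D]^n$ a \emph{code}.

\begin{definition}
We say that $k$ distinct words of $[D]^n$ form a \emph{sunflower} if in every position their letters are either all equal or pairwise distinct. Let $V_k(D,n)$ be the maximum size of a sunflower-free code in $[D]^n$, and put
$$\lambda_k(D)=\lim_{n\to\infty}V_k(D,n)^{1/n},\qquad V_k(n)=\max_D V_k(D,n).$$
\end{definition}

Identifying a word $u$ with the set $\{(i,u_i): i\in[n]\}$, we see that $V_k(n)$ is the maximum size of a sunflower-free family that is $n$-uniform and \emph{$n$-partite}. Such families were called \emph{balanced} in the Polymath10 project~\cite{Po}. By the random partition argument of Erd\H os and Kleitman~\cite{EK}, every $n$-uniform family has a balanced subfamily containing at least an $n!/n^n\ge e^{-n}$ fraction of its members. Hence, as shown in~\cite{ASU},
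\begin{equation}\label{eq:gap}
B_k/e\le \sup_D\lambda_k(D)\le B_k.
\end{equation}

Most of the work on $\lambda_k(D)$ concerns upper bounds. Naslund and Sawin~\cite{NS} proved that $\lambda_3(D)=O(D^{2/3})$. Buci\'c, He, and Lee~\cite{BHL} settled the Erd\H os--Szemer\'edi conjecture by showing that $\lambda_k(D)=O(D^{1-1/(k-1)})$. Much less was known from below. For $k=D=3$, sunflower-free codes are the same as cap sets in $\mathbb F_3^n$, and the results of Romera-Paredes \emph{et al.}~\cite{RP} and of Ellenberg and Gijswijt~\cite{EG} give
\begin{equation}\label{eq:cap}
2.22<\lambda_3(3)<2.756.
\end{equation}
We know of no better published lower bound on $\lambda_3(D)$ for any $D$. The construction of~\cite{AHS} is far from balanced, and through \eqref{eq:gap} it yields only $\sqrt{10}/e<1.17$.
\smallskip

Our main result closes the gap in \eqref{eq:gap}. On the exponential scale, being balanced costs nothing.

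\begin{theorem}\label{thm:main}
For every $k\ge3$, we have
$$\lim_{D\to\infty}\lambda_k(D)=\lim_{n\to\infty}V_k(n)^{1/n}=B_k.$$
\end{theorem}

Thus, every lower bound on $B_k$ carries over to codes over large alphabets. For $k=3$, we obtain the following estimates.

\begin{theorem}\label{thm:three}
As $D\to\infty$, we have
$$\lambda_3(D)\ge\sqrt{10}-O\big((\log D/D)^{\log_2 3}\big).$$
Moreover, $V_3(n)\ge 10^{\,n/2-6n^{0.39}}$ for every $n$.
\end{theorem}

Already $\lambda_3(4)>2.33$ and $\lambda_3(12)>2.76$. By \eqref{eq:cap}, twelve letters therefore suffice to beat every cap set by an exponential factor. On the other hand, each further letter helps, and the limit in Theorem~\ref{thm:main} is never reached.

\begin{theorem}\label{thm:strict}
For every $k\ge3$ and $D\ge2$, we have $\lambda_k(D)<\lambda_k(D+1)<B_k$. If $B_k$ is finite, then
$$\lambda_k(D)\le B_k-B_k^{2-D}.$$
\end{theorem}

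Finally, we may even forbid repeated letters. Let $P_k(n)$ be the maximum size of a sunflower-free code in $[n]^n$ that consists of permutations.

\begin{theorem}\label{thm:perm}
For every $k\ge 3$, we have $\lim_{n\to\infty}P_k(n)^{1/n}=B_k$.
\end{theorem}

The factor $e$ in \eqref{eq:gap} is the price of distributing the elements of a set among the positions, one to each. We avoid it by letting the elements \emph{be} positions. A member of a good family marks the positions that receive a new letter, and the remaining positions are filled recursively. Placing special blocks according to a structured family of positions also occurs in the cap set constructions of Calderbank and Fishburn~\cite{CF} and of Edel~\cite{Ed}. Our other tools are the direct sum~\cite{Ab} and the substitution, or wreath product, of~\cite{AHS}. Frankl, Pach, and P\'alv\"olgyi~\cite{FPP} used wreath products to show that direct sums of a fixed family are never optimal in the Erd\H os--Szemer\'edi problem. The last part of Theorem~\ref{thm:strict} is proved by an argument of the same kind.
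\smallskip

Theorem~\ref{thm:main} is proved in Section~\ref{sec:insert}. In Section~\ref{sec:wreath}, we apply the construction to explicit families and deduce Theorem~\ref{thm:three}. Sections~\ref{sec:strict} and~\ref{sec:perm} contain the proofs of Theorems~\ref{thm:strict} and~\ref{thm:perm}. We close with some questions.

\section{Proof of Theorem \ref{thm:main}}\label{sec:insert}

It is convenient to allow repetitions. A sequence of $k$ sets, not necessarily distinct, is a \emph{$\Delta$-tuple} if every element that belongs to two of its terms belongs to all of them. Similarly, a sequence of $k$ words is a $\Delta$-tuple if, whenever two of its terms agree in a position, all of them agree there.

\begin{lemma}\label{lem:tuple}
A uniform family, or a code, is sunflower-free if and only if every $\Delta$-tuple of its members is constant.
\end{lemma}

\begin{proof}
Codes can be regarded as uniform families, so we only deal with the latter. A sunflower is the same as a $\Delta$-tuple with distinct terms. If two terms of a $\Delta$-tuple are equal to $A$, then every term contains $A$, and by uniformity every term is equal to $A$.
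\end{proof}

The \emph{direct sum} of two families $\F$ and $\G$ on disjoint ground sets is $\{F\cup G: F\in\F,\ G\in\G\}$. The restriction of a $\Delta$-tuple to either ground set is a $\Delta$-tuple. By Lemma~\ref{lem:tuple}, the direct sum of two uniform sunflower-free families is thus sunflower-free. The same holds for the concatenation of two codes. Together with Fekete's lemma, this shows that the limits defining $B_k$ and $\lambda_k(D)$ exist.

Here is the operation on which the paper rests. Let $\F$ be a $w$-uniform family of subsets of $[n]$, and let $\C\subseteq[D]^{n-w}$. The \emph{insertion} of $\F$ into $\C$ is the code consisting of all words $u\in[D+1]^n$ with the following two properties:
\begin{itemize}
\item the set $\{i: u_i=D+1\}$ belongs to $\F$;
\item deleting all occurrences of $D+1$ from $u$ leaves a word of $\C$.
\end{itemize}
This code has $|\F||\C|$ words. (There is one word of length zero, so $V_k(D,0)=1$.)

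\begin{lemma}\label{lem:insert}
If $\F$ and $\C$ are sunflower-free, then so is the insertion of $\F$ into $\C$. Consequently,
$$V_k(D+1,n)\ge|\F|\,V_k(D,n-w).$$
\end{lemma}

\begin{proof}
Take a $\Delta$-tuple of words of the insertion. If two of them have the letter $D+1$ in some position, then all of them do. So the sets of positions occupied by $D+1$ form a $\Delta$-tuple of members of $\F$, and by Lemma~\ref{lem:tuple} they coincide.

When we delete the letter $D+1$, we therefore delete the same positions from all $k$ words. What remains is a $\Delta$-tuple of words of $\C$, which is constant as well. Hence the original tuple is constant.
\end{proof}

\begin{corollary}\label{cor:step}
If $\F$ is a nonempty $w$-uniform sunflower-free family on $n$ elements, then for every $D\ge1$,
$$\lambda_k(D+1)\ge|\F|^{1/n}\,\lambda_k(D)^{1-w/n}.$$
\end{corollary}

\begin{proof}
Lemma~\ref{lem:insert}, applied to the direct sum of $t$ copies of $\F$, gives
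$$V_k(D+1,tn)\ge|\F|^t\,V_k(D,t(n-w)).$$
Take $tn$-th roots and let $t\to\infty$.
\end{proof}

In other words, $\lambda_k(D+1)$ is at least a weighted geometric mean of $\lambda_k(D)$ and $|\F|^{1/w}$. The size of the ground set affects only the weights.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sequence $\lambda_k(D)$ is nondecreasing. Let $b\in[1,\infty]$ be its limit. Since $V_k(D,n)\le V_k(n)\le f_k(n)$, it is enough to show that $b\ge B_k$, and we may assume that $b$ is finite.

Let $\F$ be a $w$-uniform sunflower-free family of size $f_k(w)$, on $n$ elements. Letting $D\to\infty$ in Corollary~\ref{cor:step}, we get $b\ge f_k(w)^{1/n}b^{1-w/n}$, that is, $b\ge f_k(w)^{1/w}$. This holds for every $w\ge1$, so $b\ge B_k$.
\end{proof}

\section{Wreath Product Constructions}\label{sec:wreath}

In this section $k=3$. We need to know the ground sets of the families of Abbott, Hanson, and Sauer, so we recall their construction.

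Given two families $\F$ and $\G$, take a copy $\G_v$ of $\G$ for each element $v$ of the ground set of $\F$, on pairwise disjoint ground sets. The \emph{wreath product} $\F\wr\G$ consists of the sets $\bigcup_{v\in F}G_v$, where $F\in\F$ and $G_v\in\G_v$ for every $v\in F$. We call $F$ the \emph{outer set} of this member.

\begin{lemma}[\cite{AHS}]\label{lem:wreath}
If $\F$ and $\G$ are uniform, intersecting, sunflower-free families of nonempty sets, then so is $\F\wr\G$.
\end{lemma}

\begin{proof}
It is clear that $\F\wr\G$ is uniform and intersecting. Take a $\Delta$-tuple of its members. If two of the outer sets contain $v$, then the corresponding members meet in the ground set of $\G_v$. Their common element lies in every term, so all outer sets contain $v$. Thus, the outer sets form a $\Delta$-tuple, and they are all equal to some $F\in\F$. For each $v\in F$, the parts taken from $\G_v$ form a $\Delta$-tuple too, so they also coincide.
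\end{proof}

\textbf{Construction 1:}
Let
$$\I_1=\{123,134,145,156,126,235,346,245,356,246\}$$
be the six-vertex triangulation of the projective plane. No two of these triples are complementary, so $\I_1$ is intersecting. Every pair lies in exactly two triples, and three triples forming a sunflower with at most one common element would need at least seven points. Hence $\I_1$ is sunflower-free.

Let $\I_0=\{\{1\}\}$ and $\I_{j+1}=\I_1\wr\I_j$. Then $\I_j$ is an intersecting, sunflower-free, $3^j$-uniform family on $6^j$ elements. From $|\I_{j+1}|=10|\I_j|^3$, we get
\begin{equation}\label{eq:size}
|\I_j|=10^{(3^j-1)/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $\ell_D=\ln\lambda_3(D)$ and $\beta_j=(1-3^{-j})\ln\sqrt{10}$. For the family $\I_j$, Corollary~\ref{cor:step} reads
$$\ell_{D+1}\ge2^{-j}\beta_j+(1-2^{-j})\ell_D.$$
Since $\ell_1=0$, induction gives $\ell_D\ge\beta_j\big(1-(1-2^{-j})^{D-1}\big)$. For large $D$, choose the largest $j$ with $2^j\le(D-1)/(2\ln D)$. Then $(1-2^{-j})^{D-1}\le D^{-2}$ and $3^{-j}=O((\log D/D)^{\log_23})$. This proves the first assertion.

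For the second, Lemma~\ref{lem:insert} and \eqref{eq:size} give
$$V_3(m)\ge10^{(3^j-1)/2}\,V_3(m-3^j)\qquad\text{whenever } m\ge6^j.$$
Start with $m=n$, and apply this inequality repeatedly, always with the largest possible $j\ge0$, until $m=0$. If this takes $s$ steps, then $V_3(n)\ge10^{(n-s)/2}$. A given $j$ is used only when $m<6^{j+1}$, so it is used at most $6^{j+1}/3^j=6\cdot2^j$ times. Summing over $j\le\log_6n$, we obtain $s\le12n^{\log_62}\le12n^{0.39}$.
\end{proof}

For small alphabets, a slight modification does better.

\medskip
\textbf{Construction 2:}
Let $\F_j$ be the union of two copies of $\I_j$ on disjoint ground sets. Among any three of its members, two come from the same copy and so have a common element. A sunflower would therefore lie within one copy, which shows that $\F_j$ is sunflower-free.

The family $\F_1$ has $20$ triples on $12$ elements, and $\F_2$ has $20000$ sets of size $9$ on $72$ elements. By Corollary~\ref{cor:step},
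$$\lambda_3(D+1)\ge\max\left\{20^{1/12}\lambda_3(D)^{3/4},\ 20000^{1/72}\lambda_3(D)^{7/8}\right\}.$$
Start from $\lambda_3(3)>2.22$. Using the first term three times and the second term afterwards, with no intermediate rounding, we get the following bounds.
$$
\begin{array}{c|ccccccccc}
D&4&5&6&7&8&9&10&11&12\\ \hline
\lambda_3(D)>&2.33&2.42&2.49&2.55&2.60&2.65&2.69&2.73&2.76
\end{array}
$$

\section{Proof of Theorem \ref{thm:strict}}\label{sec:strict}

We now go in the opposite direction, and turn a code into a set family with a larger growth rate. We use a wreath product whose inner family is intersecting but need not be sunflower-free. To compensate, the choices in the different blocks are tied together by the code.

\begin{lemma}\label{lem:back}
For all integers $D\ge2$, $m\ge1$, and $0\le j\le m$, we have
$$f_k\big(Dj+2(m-j)\big)\ge f_k(m)\binom mj V_k(D,m-j).$$
\end{lemma}

\begin{proof}
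Let $\F$ be an $m$-uniform sunflower-free family of size $f_k(m)$, on an ordered ground set. Replace each element $v$ of the ground set by a block $\{v^*,v^1,\dots,v^D\}$ of new elements, and put
$$G_v(0)=\{v^1,\dots,v^D\},\qquad G_v(p)=\{v^*,v^p\}\quad\text{for }p\in[D].$$
Any two of these $D+1$ sets intersect.

Let $\C\subseteq[D]^{m-j}$ be a sunflower-free code of maximum size. Let $W$ be the set of words in $\{0,1,\dots,D\}^m$ that have exactly $j$ zeros and become words of $\C$ when the zeros are deleted. The positions of the zeros are arbitrary, so $|W|=\binom mj|\C|$. Let $\HH$ consist of the sets
$$G_{v_1}(u_1)\cup\dots\cup G_{v_m}(u_m),\qquad\text{where } \{v_1<\dots<v_m\}\in\F \text{ and } u\in W.$$
These are $|\F||W|$ distinct sets of size $Dj+2(m-j)$. It remains to show that every $\Delta$-tuple of members of $\HH$ is constant.

As in the proof of Lemma~\ref{lem:wreath}, the outer sets of such a tuple form a $\Delta$-tuple, so they are all equal to some $F\in\F$. Fix $v\in F$, and consider the $k$ letters used in the block of $v$. Since $k\ge3$, at least one of the following cases occurs.
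\smallskip

\noindent\emph{Case A: two of the letters are nonzero.} Then two terms contain $v^*$, so all terms do, and all $k$ letters are nonzero.
\smallskip

\noindent\emph{Case B: two of the letters are zero.} Then two terms contain both $v^1$ and $v^2$, so all terms do, and all $k$ letters are zero.
\smallskip

It follows that the $k$ words have their zeros in the same positions. If two of them use the same letter $p\ne0$ in the block of $v$, then $v^p$ lies in every term, and all of them use $p$ there. So deleting the zeros leaves a $\Delta$-tuple of words of $\C$, and this tuple is constant. Hence the $k$ words are equal, and so are the $k$ members of $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Suppose first that $B=B_k$ is finite. Fix $0<\lambda<\lambda_k(D)$. There is a constant $c>0$ such that $V_k(D,t)\ge c\lambda^t$ for all $t\ge0$. Since $f_k(w)\le B^w$ for every $w$, Lemma~\ref{lem:back} gives
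$$c\,f_k(m)\binom mj\big(\lambda B^{-2}\big)^{m-j}\big(B^{-D}\big)^j\le1.$$
Summing over $j$, we obtain
$$c\,f_k(m)\big(\lambda B^{-2}+B^{-D}\big)^m\le m+1.$$
Taking $m$-th roots and letting $m\to\infty$ yields $B(\lambda B^{-2}+B^{-D})\le1$, that is, $\lambda\le B-B^{2-D}$. As $\lambda$ can be arbitrarily close to $\lambda_k(D)$, the last assertion of the theorem follows.

In particular, $\lambda_k(D)<B_k$ for every $D\ge2$. This is also true if $B_k=\infty$, because $\lambda_k(D)\le D$. In either case, there is a $w$-uniform sunflower-free family $\F$, for some $w\ge1$, with $|\F|^{1/w}>\lambda_k(D)$. Corollary~\ref{cor:step} then gives $\lambda_k(D+1)>\lambda_k(D)$.
\end{proof}

\section{Proof of Theorem \ref{thm:perm}}\label{sec:perm}

For permutations, the fixed points take over the role of the new letter. The other positions must then be filled without creating further fixed points, which costs only a constant factor.

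\begin{lemma}\label{lem:perm}
If $\F$ is a $w$-uniform sunflower-free family of subsets of $[n]$ and $n\ge w+2$, then
$$P_k(n)\ge\tfrac13\,|\F|\,P_k(n-w).$$
\end{lemma}

\begin{proof}
Take a largest sunflower-free code of permutations of $[n-w]$, and rename its letters by a uniformly random permutation. The code remains sunflower-free. Each word becomes a uniformly random permutation, and since $n-w\ge2$, it has no fixed point with probability at least $1/3$. Hence there is a sunflower-free code $\C$ of at least $P_k(n-w)/3$ permutations of $[n-w]$ without fixed points.

For $F\in\F$ and $\pi\in\C$, consider the permutation of $[n]$ that fixes $F$ pointwise and acts as $\pi$ on $[n]\setminus F$, which we identify with $[n-w]$ in increasing order. Its set of fixed points is exactly $F$, so we get $|\F||\C|$ distinct permutations.

In a $\Delta$-tuple of them, a point fixed by two terms is fixed by all. The sets of fixed points thus form a $\Delta$-tuple in $\F$, and they coincide. On the remaining points we see a $\Delta$-tuple in $\C$, which is also constant.
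\end{proof}

Fix $w$, and let $|\F|=f_k(w)$. Lemma~\ref{lem:perm} applies for all sufficiently large $n$, so by iterating it we get
$$\liminf_{n\to\infty}P_k(n)^{1/n}\ge\big(f_k(w)/3\big)^{1/w}.$$
The right-hand side tends to $B_k$ as $w\to\infty$. Since $P_k(n)\le f_k(n)$, this proves Theorem~\ref{thm:perm}.

\section{Concluding remarks}

We have shown that the sunflower problems for uniform families, for codes over large alphabets, and for permutations are governed by the same constant. We have not determined this constant, nor improved the known bounds on it. In particular, it remains open whether $B_3=\sqrt{10}$. By Theorem~\ref{thm:main}, an exponential upper bound proved for balanced families holds with the same base for all uniform families.

How fast does $\lambda_k(D)$ approach $B_k$? If $B_3=\sqrt{10}$, then Theorems~\ref{thm:three} and~\ref{thm:strict} give
$$10^{1-D/2}\le B_3-\lambda_3(D)\le O\big((\log D/D)^{\log_23}\big),$$
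and we do not know whether the difference decays polynomially or exponentially. The left inequality also offers a way to improve on the bound of Abbott, Hanson, and Sauer. It would suffice to find a single $D\ge2$ with $\lambda_3(D)>\sqrt{10}-10^{1-D/2}$. For $D=3$ this is ruled out by \eqref{eq:cap}, while for $D=4$ it would follow from $\lambda_3(4)\ge3.07$.

\end{document}
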